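\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\def\Mod{\mathrm{Mod}}
\def\PSL{\mathrm{PSL}}
\def\Aff{\mathrm{Aff}}
\def\Cent{\mathrm{C}}
\def\ML{\mathcal{ML}}
\def\PML{\mathbb P\mathcal{ML}}
\def\hol{\mathrm{hol}}
\def\sgn{\mathrm{sgn}}

\begin{document}

\title{Accidental parabolics and Cannon--Thurston maps in mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leininger proved that a generic Leininger--Reid surface subgroup of the mapping class group has no Cannon--Thurston map to Thurston's boundary of Teichm\"uller space, and left open whether any of these groups has one. We prove that none does, and that their limit sets are not even locally connected. We also characterize the parabolically geometrically finite groups that admit such a map. As a consequence, doubling certain other Veech groups does give surface groups with accidental parabolics and Cannon--Thurston maps.
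\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a closed oriented surface $S=S_g$ of genus $g\geq 2$, and let $\omega_g$ be Veech's abelian differential on the double regular $(2g+1)$--gon \cite{veech}. The affine group $\Aff^+(\omega_g)$ is a subgroup of the mapping class group $\Mod(S)$. It has a finite index subgroup $G(\omega_g)$ that uniformizes a surface of genus $g$ with one cusp, and the cusp subgroup $G_0(\omega_g)$ is virtually generated by a multitwist in a multicurve $A$. For $h$ in the centralizer $\Cent(G_0(\omega_g))$ and $n\in\mathbb Z$, the group
$$\mathcal G(\omega_g,h,n)=\langle G(\omega_g),\,h^nG(\omega_g)h^{-n}\rangle<\Mod(S)$$
is a quotient of the closed surface group $\mathcal G_{2g}=G(\omega_g)*_{G_0(\omega_g)}G(\omega_g)$.

\begin{theorem}[{\bf Leininger--Reid} \cite{LR}]\label{lr}
If $h\in\Cent(G_0(\omega_g))$ is pseudo-Anosov on $S-A$ and $n$ is large, then $\mathcal G_{2g}\to\mathcal G(\omega_g,h,n)$ is injective, and the elements not conjugate into $G_0(\omega_g)$ are pseudo-Anosov.
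\end{theorem}

These groups resemble geometrically finite Kleinian surface groups with an accidental parabolic, whose limit sets are equivariant continuous images of the circle by Floyd's theorem \cite{floyd}. Question 10.1 of \cite{LR} asks for an equivariant continuous map from the Gromov boundary of $\mathcal G(\omega_g,h,n)$ to $\PML(S)$. Mosher \cite{mosher} asks the same for the boundary relative to $G_0(\omega_g)$. Leininger \cite{L} showed that there is no such map when $n$ is large and $h$ is generic, meaning that its stable lamination avoids a certain closed set of positive codimension. He left open whether a group from Theorem \ref{lr} can ever have one.

We answer this question, and treat all the usual boundaries at once. A \textbf{Cannon--Thurston map} for $G<\Mod(S)$ will mean a continuous equivariant map $Z\to\PML(S)$, where $Z$ is any compact metrizable space on which $G$ acts as a convergence group. For example, $Z$ may be a Gromov boundary or a Bowditch boundary. As in \cite{L}, the map is not required to extend an orbit map.

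\begin{theorem}\label{main}
Let $g\geq2$, $h\in\Cent(G_0(\omega_g))$ and $n\in\mathbb Z$. Then $\mathcal G(\omega_g,h,n)$ admits a Cannon--Thurston map if and only if $h^n\in\Aff^+(\omega_g)$. In particular, it admits none if $h$ is pseudo-Anosov on $S-A$ and $n\neq0$. There are no $h$ and $n$ for which a continuous map $\partial\mathcal G_{2g}\to\PML(S)$ is equivariant with respect to $\mathcal G_{2g}\to\mathcal G(\omega_g,h,n)$.
\end{theorem}

This follows from a rigidity property of the Veech group. Write $\sigma\in\Aff^+(\omega_g)$ for the hyperelliptic involution.

\begin{theorem}\label{rigid}
Suppose that $G<\Mod(S)$ centralizes $\sigma$ and contains a finite index subgroup of $\Aff^+(\omega_g)$. Then $G$ admits a Cannon--Thurston map if and only if $G<\Aff^+(\omega_g)$.
\end{theorem}

\begin{remark}
The groups in Theorem \ref{main} always centralize $\sigma$, as does every subgroup of $\Mod(S_2)$. We do not know whether this hypothesis can be dropped from Theorem \ref{rigid} when $g\geq3$.
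\end{remark}

For the groups of Theorem \ref{lr}, giving up equivariance does not help.

\begin{theorem}\label{notlc}
If $h\in\Cent(G_0(\omega_g))$ is pseudo-Anosov on $S-A$ and $n$ is large, then the limit set of $\mathcal G(\omega_g,h,n)$ in $\PML(S)$ is not locally connected. Hence it is not a continuous image of the circle, although it is connected whenever $h^n$ preserves each component of $A$.
\end{theorem}

The obstruction found in \cite{L} is that the powers of a multitwist can push different points of the limit set $\Lambda_G$ to different points of its simplex of fixed measures. We show that this is the only obstruction for groups that are parabolically geometrically finite in the sense of Dowdall--Durham--Leininger--Sisto \cite{DDLS}; see Section \ref{pgfsection} for the definition.

\begin{theorem}\label{criterion}
Let $G<\Mod(S)$ be nonelementary and parabolically geometrically finite, with at least one infinite peripheral subgroup. The following are equivalent.
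\begin{enumerate}
\item $G$ admits a Cannon--Thurston map.
\item Every infinite peripheral subgroup is virtually generated by a single multitwist, and if $c_1,\dots,c_r$ are its twisting curves, then the vectors $(i(\mu,c_1),\dots,i(\mu,c_r))$ with $[\mu]\in\Lambda_G$ span a line.
\item $\Lambda_G$ is equivariantly homeomorphic to the Bowditch boundary of $G$.
\end{enumerate}
\end{theorem}

Condition (2) is automatic when the peripheral subgroups are virtually generated by powers of Dehn twists. This lets us show that Theorem \ref{main} depends on the differential $\omega_g$, and not just on the doubling construction.

\begin{theorem}\label{exists}
Suppose that $g\geq4$ and $g+1$ is prime to $6$. Then $\Mod(S_g)$ contains a one-cusped lattice Veech group with a Leininger--Reid double $\mathcal G$ having the following properties. It is a closed surface group of genus $g+2$, its elements are pseudo-Anosov unless conjugate into the cusp subgroup, and there is a Cannon--Thurston map $\partial\mathcal G\to\PML(S_g)$. This map identifies the two fixed points of each conjugate of the cusp subgroup, and nothing else.
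\end{theorem}

The proof in \cite{L} applies the obstruction at one cusp and lets $n\to\infty$, which is why genericity is needed. We apply it at all cusps together, to a single multicurve $\mu$ in the limit set. This forces the flat geodesic representative of $\mu$ to contain every saddle connection in each direction that it uses. For a simple multicurve, that can happen in only one direction.

We mention that positive results are known for other targets. A boundary map to the space of geodesic laminations with the Thurston topology is announced in \cite{L}. Durham--Hagen--Sisto \cite{DHS} construct one to the hierarchically hyperbolic boundary of $\Mod(S)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The examples and their cylinders}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

An abelian differential $\omega$ on $S$ defines a flat cone metric and an affine group $\Aff^+(\omega)<\Mod(S)$. The derivatives of affine maps form a Fuchsian group $\PSL(\omega)$. For a direction $u\in\mathbb{RP}^1$, let $\nu_u\in\ML(S)$ correspond to the foliation in direction $u$ with its Euclidean transverse measure. The map $u\mapsto[\nu_u]$ is an equivariant homeomorphism onto a circle $\PML(\omega)\subset\PML(S)$.

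Suppose that $\PSL(\omega)$ is a lattice. By \cite{veech}, the directions of saddle connections are exactly the parabolic fixed points, and each such direction $u$ is \emph{periodic}. That is, every separatrix in direction $u$ is a saddle connection, and these cut $S$ into cylinders. Let $C_u$ be the multicurve of core curves. For $c\subset C_u$, let $\ell_c$ and $w_c$ be the circumference and height of its cylinder. Then
\begin{equation}\label{cyl}
\nu_u=\sum_{c\subset C_u}w_c\,c\qquad\mbox{and}\qquad i(\nu_v,c)=\ell_c\,|\sin\angle(u,v)|.
\end{equation}
Every finite index subgroup of $\Aff^+(\omega)$ contains a nontrivial multitwist $T_u=\prod_{c\subset C_u}T_c^{n_c}$ whose exponents $n_c$ are proportional to $w_c/\ell_c$. We say that $\mu\in\ML(S)$ is \textbf{balanced in direction $u$} if $i(\mu,c)/\ell_c$ is the same for all $c\subset C_u$.

We recall the following facts about $\omega_g$ from \cite{veech} and \cite[\S2]{L}. It has one zero, and $\PSL(\omega_g)$ is a $(2,2g+1,\infty)$ triangle group. In particular, all periodic directions are equivalent under $\Aff^+(\omega_g)$. The multicurve $A$ consists of the cores in one periodic direction, and together with the cores in a second direction it forms a chain of $2g$ curves. The involution $\sigma$ is central in $\Aff^+(\omega_g)$ and preserves each component of $A$. Thus $\omega=\omega_g$ has the following properties.
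\begin{enumerate}
\item[(P1)] $\PSL(\omega)$ is a lattice and $\omega$ has a single zero $z$.
\item[(P2)] An affine involution $\sigma$ with derivative $-I$ preserves every cylinder.
\item[(P3)] There are two periodic directions whose cores together span $H_1(S;\mathbb R)$.
\end{enumerate}
We will prove Theorem \ref{rigid} for every $\omega$ with these three properties.

The group $G(\omega_g)$ is a lift of the commutator subgroup of $\PSL(\omega_g)$. Its cusp subgroup is $G_0(\omega_g)=\langle T_A^{2(2g+1)}\sigma\rangle$, where $T_A$ is the product of the Dehn twists in the components of $A$. An element $h$ that centralizes this group commutes with $T_A^{4(2g+1)}$, and so preserves $A$. It therefore commutes with $T_A$, and hence with $\sigma$. Thus $\mathcal G(\omega_g,h,n)$ centralizes $\sigma$.

Two measured laminations \emph{jointly fill} if every nonzero measured lamination has positive intersection number with one of them. Taking vertical and horizontal foliations is an equivariant homeomorphism from the space of marked nonzero quadratic differentials to the space of jointly filling pairs \cite{GM}. We write $q(\mu,\nu)$ for the differential determined by such a pair.

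\begin{lemma}\label{affine}
If $\phi\in\Mod(S)$ takes two distinct points of $\PML(\omega)$ into $\PML(\omega)$, then $\phi\in\Aff^+(\omega)$.
\end{lemma}

\begin{proof}
Call the points $[\mu]$ and $[\nu]$. Both $q(\mu,\nu)$ and $\phi\,q(\mu,\nu)=q(\phi\mu,\phi\nu)$ are obtained from $\omega^2$ by composing its charts with a linear map. So $\phi$ has an affine representative.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Limit sets and multitwists}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A subgroup $G<\Mod(S)$ is \emph{nonelementary} if it contains two pseudo-Anosov elements with no common fixed point. Its limit set $\Lambda_G$ is then the closure of the fixed points of its pseudo-Anosov elements, and is contained in every nonempty closed invariant subset of $\PML(S)$ \cite{MP}. If $\PSL(\omega)$ is a lattice, every finite index subgroup of $\Aff^+(\omega)$ has limit set $\PML(\omega)$.

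Let $T=T_{c_1}^{n_1}\cdots T_{c_r}^{n_r}$ be a multitwist with all $n_j\neq0$. We call $C=c_1\cup\dots\cup c_r$ its \emph{support}, and define
$$P_T(\mu)=\sum_j|n_j|\,i(\mu,c_j)\,c_j.$$

\begin{lemma}\label{twist}
If $\mu_k\to\mu$ in $\ML(S)$, $i(\mu,C)>0$ and $|m_k|\to\infty$, then $T^{m_k}[\mu_k]\to[P_T(\mu)]$.
\end{lemma}

\begin{proof}
Ivanov's inequality \cite[Lemma 4.2]{ivanov}, extended to laminations by continuity, gives
$$\bigl|\,i(T^m\mu_k,\gamma)-|m|\,i(P_T(\mu_k),\gamma)\,\bigr|\leq i(\mu_k,\gamma)+2\sum_j i(\mu_k,c_j)\,i(c_j,\gamma)$$
for every curve $\gamma$. Set $m=m_k$ and divide by $|m_k|$.
\end{proof}

Part (1) of the next lemma is the obstruction of \cite{L}, stated for a general convergence action.

\begin{lemma}\label{obstruction}
Suppose that $G$ is nonelementary and admits a Cannon--Thurston map.
\begin{enumerate}
\item For each nontrivial multitwist $T\in G$, with support $C$, there is a point $[\nu_T]$ such that $[P_T(\mu)]=[\nu_T]$ for all $[\mu]\in\Lambda_G$ with $i(\mu,C)>0$.
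\item If two such multitwists $T$ and $T'$ commute, then $[\nu_T]=[\nu_{T'}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\colon Z\to\PML(S)$ be the map. Its image is closed and invariant, so it contains $\Lambda_G$. Since $T$ has infinite order, its fixed set in $Z$ consists of two points $z^\pm$, possibly equal, and $T^{\pm k}y\to z^\pm$ for every other $y\in Z$. Moreover, all nonzero powers of $T$ have the same fixed set \cite{tukia}.

Let $[\mu]=f(y)\in\Lambda_G$ with $i(\mu,C)>0$. By Lemma \ref{twist}, $T^{\pm k}[\mu]\to[P_T(\mu)]\neq[\mu]$. So $y$ is not fixed by $T$, and continuity gives $[P_T(\mu)]=f(z^+)=f(z^-)$. This proves (1).

If $T'$ commutes with $T$, then it permutes $\{z^+,z^-\}$, so its square fixes $z^+$. Hence $T'$ fixes $z^+$, and $[\nu_{T'}]=f(z^+)=[\nu_T]$.
\end{proof}

For the multitwist $T_u$ of a periodic direction $u$, equation \eqref{cyl} shows that, whenever $i(\mu,C_u)>0$,
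\begin{equation}\label{balanced}
[P_{T_u}(\mu)]=[\nu_u]\quad\Longleftrightarrow\quad\mu\mbox{ is balanced in direction }u.
\end{equation}
Both conditions hold when $\mu=\nu_v$ with $v\neq u$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The proof of nonexistence}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section $\omega$ satisfies (P1)--(P3). The main point is the following.

\begin{proposition}\label{parallel}
Let $\mu$ be a $\sigma$--invariant multicurve with positive weights, no component of which is the core of a cylinder. If $\mu$ is balanced in all but finitely many periodic directions, then $i(\mu,C_u)=0$ for some periodic direction $u$.
\end{proposition}

\begin{proof}
Each component of $\mu$ has a unique geodesic representative in the flat metric. It is a concatenation of saddle connections, making an angle of at least $\pi$ on both sides at each passage through $z$. For an unoriented saddle connection $s$, let $m(s)$ be the number of times these geodesics traverse $s$, counted with the weights of $\mu$. Uniqueness gives $m(\sigma s)=m(s)$.

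Let $U$ be the finite set of directions of the saddle connections with $m(s)>0$. These directions are periodic. If $U=\{u\}$ then $i(\mu,C_u)=0$, so it suffices to prove that $U$ has one element.

For each $u\in U$, choose a unit vector $\vec u$ in direction $u$, and use it to orient the saddle connections in that direction. They are loops based at $z$, so we may define
$$\alpha_u=\sum_{s\parallel u}m(s)[s]\in H_1(S;\mathbb R).$$
Let $\hol\colon H_1(S;\mathbb R)\to\mathbb R^2$ be integration of $\omega$. Let $E\subset H_1(S;\mathbb R)$ be the subspace of classes $\alpha$ for which there is a linear functional $\eta$ on $\mathbb R^2$ with $\alpha\cdot\gamma=\eta(\hol(\gamma))$ for all $\gamma\in H_1(S;\mathbb R)$.

\begin{claim}\label{taut}
For each $u\in U$, we have $\alpha_u\in E$.
\end{claim}

\begin{proof}
The vectors $\pm\vec u$, for $u\in U$, cut the unit circle into open arcs. For such an arc $J$, set
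$$\alpha(J)=\sum_{u\in U}\sgn\det(\vec u,\vec v)\,\alpha_u,$$
where $\vec v$ is any vector in $J$. The classes of the two arcs that meet at $\vec u$ differ by $\pm2\alpha_u$. So it is enough to show that $\alpha(J)\in E$ for every $J$.

Let $c$ be a core curve oriented along some $\vec v\in J$. The geodesics representing $\mu$ meet $c$ transversely. They meet it minimally, because the universal cover is $\mathrm{CAT}(0)$. All crossings of $c$ with a saddle connection in direction $\vec u$ have sign $\sgn\det(\vec u,\vec v)$. Therefore
\begin{equation}\label{algebraic}
i(\mu,c)=\alpha(J)\cdot[c].
\end{equation}

Since $\PSL(\omega)$ is a lattice, it has a hyperbolic element whose attracting direction is represented in $J$. Neither of its fixed directions is periodic. Apply a high power of it to the two directions in (P3). This gives independent vectors $\vec v,\vec v\,'\in J$ in periodic directions $v,v'$, such that $\mu$ is balanced in both directions and $C_v\cup C_{v'}$ spans $H_1(S;\mathbb R)$.

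By \eqref{algebraic}, there are constants $\kappa,\kappa'$ with $\alpha(J)\cdot[c]=\kappa\ell_c$ for $c\subset C_v$ and $\alpha(J)\cdot[c]=\kappa'\ell_c$ for $c\subset C_{v'}$. Define $\eta$ by $\eta(\vec v)=\kappa$ and $\eta(\vec v\,')=\kappa'$. Then $\alpha(J)\cdot\gamma=\eta(\hol(\gamma))$ holds on a spanning set, so $\alpha(J)\in E$.
\end{proof}

\begin{claim}\label{all}
If $u\in U$, then $m(s)>0$ for every saddle connection $s$ in direction $u$.
\end{claim}

\begin{proof}
Rotate so that $u$ is horizontal, and let $\eta$ be the functional for $\alpha_u$ given by Claim \ref{taut}. It vanishes on horizontal vectors, since $\alpha_u$ is disjoint from the horizontal cores. It is not zero, since $\hol(\alpha_u)\neq0$ and the intersection form is nondegenerate. Thus $\alpha_u\cdot\gamma\neq0$ whenever $\hol(\gamma)$ has a nonzero vertical component.

By (P2), $\sigma$ preserves each horizontal cylinder and exchanges its top and bottom. So the cylinder directly above $s$ has $\sigma s$ in its top, and the cylinder directly above $\sigma s$ has $s$ in its top. Join the midpoint of $s$ to that of $\sigma s$ by a segment going up through the first cylinder, and return by a segment going up through the second. The resulting loop $\gamma$ always moves upward, and it crosses the horizontal saddle connections exactly twice, at $s$ and at $\sigma s$. (This is also valid if $s=\sigma s$.) Hence
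$$0\neq|\alpha_u\cdot\gamma|=m(s)+m(\sigma s)=2m(s).\qedhere$$
\end{proof}

Now suppose that $U$ contains two directions. Consider the circle of directions at $z$, which has length $(4g-2)\pi$. Call a point of this circle \emph{used} if it is the germ of a saddle connection with $m(s)>0$. By Claim \ref{all}, every germ in either of the two directions is used. So every open arc of length at least $\pi$ contains a used point.

Each passage of a geodesic of $\mu$ through $z$ determines a pair of used points, which we call a \emph{turn}. Every used point belongs to a turn, and each turn cuts the circle into two arcs of length at least $\pi$.

No two turns are linked. Indeed, two linked turns lift to two geodesics through one point of the universal cover, and these leave that point along four rays in alternating directions. In a $\mathrm{CAT}(0)$ space, rays leaving a point in distinct directions never meet again and are not asymptotic. So the endpoints of the two lifts are linked at infinity. This is impossible, because the components of $\mu$ are simple and disjoint.

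Among the finitely many open arcs cut off by turns, let $I$ be a shortest one. It contains a used point $x$, which belongs to a turn $\{x,x'\}$. Since turns are unlinked, $x'$ lies in the closure of $I$. Then $\{x,x'\}$ cuts off an arc shorter than $I$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
If $G<\Aff^+(\omega)$, then $G$ acts on $\PML(\omega)\cong\mathbb{RP}^1$ as a convergence group, and the inclusion of this circle is a Cannon--Thurston map.

Conversely, suppose that $G$ admits a Cannon--Thurston map. We have $\PML(\omega)\subset\Lambda_G$, and $G$ contains a multitwist $T_u$ for every periodic direction $u$. Lemma \ref{obstruction}(1) and \eqref{balanced} show that $[\nu_{T_u}]=[\nu_u]$, and that every point of $\Lambda_G$ is balanced in every periodic direction.

Let $\phi\in G$ and let $v$ be periodic. Then $\mu=\phi\nu_v$ is a $\sigma$--invariant weighted multicurve, and $[\mu]\in\Lambda_G$. There is a periodic direction $u$ with $i(\mu,C_u)=0$. If some component $c$ of $\mu$ is a core in a direction $u$, this follows from $i(\mu,c)=0$ and balance. Otherwise it follows from Proposition \ref{parallel}.

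Thus $T'=\phi T_v\phi^{-1}$ commutes with $T_u$, and Lemma \ref{obstruction}(2) gives
$$\phi[\nu_v]=[\nu_{T'}]=[\nu_{T_u}]=[\nu_u]\in\PML(\omega).$$
This holds for every periodic $v$, so $\phi\in\Aff^+(\omega)$ by Lemma \ref{affine}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\mathcal G=\mathcal G(\omega_g,h,n)$. By Theorem \ref{rigid}, $\mathcal G$ admits a Cannon--Thurston map exactly when $\mathcal G<\Aff^+(\omega_g)$. This inclusion holds if $h^n$ is affine. Conversely, if it holds, then the limit set $h^n\PML(\omega_g)$ of $h^nG(\omega_g)h^{-n}$ lies in $\PML(\omega_g)$, so $h^n$ is affine by Lemma \ref{affine}. An affine map that preserves $A$ has a power that is a multitwist, so it is not pseudo-Anosov on $S-A$. This proves the first two statements.

Finally, suppose that $f\colon\partial\mathcal G_{2g}\to\PML(S)$ is continuous and equivariant. A nontrivial normal subgroup of $\mathcal G_{2g}$ acts minimally on $\partial\mathcal G_{2g}$. So if $\mathcal G_{2g}\to\mathcal G$ had a nontrivial kernel, $f$ would be constant, which is impossible because $\mathcal G$ is nonelementary. Hence $\mathcal G\cong\mathcal G_{2g}$ and $f$ is a Cannon--Thurston map. But then the virtually free group $\Aff^+(\omega_g)$ contains a closed surface group, a contradiction.
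\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geometrically finite groups}\label{pgfsection}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A finitely generated group $G<\Mod(S)$ is \textbf{parabolically geometrically finite} \cite{DDLS} if it is hyperbolic relative to finitely many subgroups, each with a finite index abelian subgroup consisting of multitwists, and the coned off Cayley graph $\widehat G$ embeds equivariantly and quasi-isometrically in the curve graph $\mathcal C(S)$. We discard finite peripheral subgroups. We assume that at least one peripheral subgroup remains and that $G$ is nonelementary.

Let $\Pi$ be the set of cone vertices of $\widehat G$, and let $G_p$ be the stabilizer of $p\in\Pi$. The Bowditch boundary is $Z=\Pi\sqcup\partial\widehat G$. We use the following facts from \cite[\S\S8--9]{bowditch}.
\begin{enumerate}
\item[(B1)] $G$ acts on $Z$ as a minimal convergence group, and $G_p$ acts cocompactly on $Z-\{p\}$.
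\item[(B2)] Each $\xi\in\partial\widehat G$ is conical. That is, there are distinct $g_k\in G$ and points $\zeta\neq\zeta'$ with $g_k\xi\to\zeta$ and $g_ky\to\zeta'$ for all $y\neq\xi$.
\item[(B3)] Let $p_k\in\Pi$. If $p_k\to\xi\in\partial\widehat G$ in $Z$, then $p_k\to\xi$ in the Gromov bordification of $\widehat G$. If $p_k\to p\in\Pi$ and $p_k\neq p$, then there are geodesics from $p$ to $p_k$ whose first edges leave every finite set.
\end{enumerate}

We also use Klarreich's theorem \cite{klarreich}. It identifies $\partial\mathcal C(S)$ with the set of minimal filling laminations, in such a way that if curves converge to $\lambda\in\partial\mathcal C(S)$, then all their accumulation points in $\PML(S)$ are supported on $\lambda$. The embedding of $\widehat G$ therefore assigns distinct minimal filling laminations $\lambda_\xi$ to the points $\xi\in\partial\widehat G$.

Until the proof of Theorem \ref{criterion}, assume that each $G_p$ is virtually generated by a multitwist $T_p$. Its support $C_p$ depends only on $p$, and $C_{gp}=gC_p$.

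\begin{lemma}\label{fill}
If $p\neq p'$, then $C_p\cup C_{p'}$ fills $S$. In particular, every component of $C_p$ crosses $C_{p'}$.
\end{lemma}

\begin{proof}
The elements $T_p$ and $T_{p'}$ are parabolic on $Z$ with different fixed points, so $T_p^kT_{p'}^k$ is loxodromic for large $k$. It thus has unbounded orbits in $\widehat G$, and hence in $\mathcal C(S)$. So no curve is disjoint from both $C_p$ and $C_{p'}$.
\end{proof}

The next proof bounds subsurface projections in the manner of \cite{tang,udall}.

\begin{lemma}\label{annulus}
Suppose that $p_k\to p$ in $Z$, where $p_k,p\in\Pi$, and that $\mu_k\to\mu$ with $\mu_k$ supported in $C_{p_k}$. Then $i(\mu,C_p)=0$.
\end{lemma}

\begin{proof}
We may assume that $p_k\neq p$ for all $k$. Fix a component $a$ of $C_p$, and let $d_a$ denote the diameter of the union of projections to the annulus about $a$ \cite{MM}. Choose a finite filling set of curves $F$. Label the vertices of $\widehat G$ by $\Phi(g)=gF$ for $g\in G$ and $\Phi(p')=C_{p'}$ for $p'\in\Pi$. This labelling is a quasi-isometric embedding into $\mathcal C(S)$.

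We first show that there is a constant $M$ such that every geodesic $p=v_0,v_1,\dots,v_r=p'$ with $p'\in\Pi-\{p\}$ satisfies
\begin{equation}\label{bounded}
d_a(\Phi(v_1),C_{p'})\leq M.
\end{equation}
By Lemma \ref{fill}, $\Phi(v_j)$ crosses $a$ for all $j\geq1$. There are finitely many orbits of edges, so the labels of adjacent vertices have bounded intersection number. Hence $d_a(\Phi(v_j),\Phi(v_{j+1}))$ is uniformly bounded for $j\geq1$.

By stability of quasi-geodesics, there is a uniform $j_0$ such that, if $r>j_0$, geodesics of $\mathcal C(S)$ from $\Phi(v_{j_0})$ to $\Phi(v_r)$ stay at distance at least $2$ from $a$. The bounded geodesic image theorem \cite[Theorem 3.1]{MM} says that a geodesic all of whose vertices cross $a$ has uniformly bounded projection to the annulus about $a$. So $d_a(\Phi(v_{j_0}),\Phi(v_r))$ is uniformly bounded too, and \eqref{bounded} follows.

Apply this to the geodesics from $p$ to $p_k$ given by (B3). Their vertices $v_1$ have the form $T_p^{m_k}g_k$, with $g_k$ in a finite set and $|m_k|\to\infty$. Therefore $d_a(F,C_{p_k})\to\infty$.

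Suppose that $i(\mu,a)>0$. In a fixed hyperbolic metric, some leaf of $\mu$ crosses $a$, and this leaf is a limit of leaves of $\mu_k$. So $C_{p_k}$ crosses $a$ somewhere at an angle bounded away from zero. This bounds $d_a(F,C_{p_k})$, a contradiction.
\end{proof}

There is always a natural map in the direction opposite to a Cannon--Thurston map.

\begin{proposition}\label{collapse}
There is a continuous equivariant surjection $\pi\colon\Lambda_G\to Z$ with the following properties.
\begin{enumerate}
\item If $\xi\in\partial\widehat G$, every point of $\pi^{-1}(\xi)$ is supported on $\lambda_\xi$.
\item If $p\in\Pi$, then $\pi([\mu])=p$ if and only if $i(\mu,C_p)=0$. Moreover,
$$\pi^{-1}(p)=\{[P_{T_p}(\mu)]\;:\;[\mu]\in\Lambda_G,\ i(\mu,C_p)>0\}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be the closure in $Z\times\Lambda_G$ of the set of pairs $(p,[\mu])$ with $p\in\Pi$ and $\mu$ supported in $C_p$. This set is nonempty, by Lemma \ref{twist} applied to a filling lamination in $\Lambda_G$. It is invariant, so by minimality $R$ projects onto both factors. Write $R_y\subset\Lambda_G$ for the fiber of $R$ over $y\in Z$.

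Let $[\mu]\in R_\xi$ with $\xi\in\partial\widehat G$, and write $(\xi,[\mu])=\lim(p_k,[\mu_k])$ with $\mu_k$ supported in $C_{p_k}$. Choose a component of each $C_{p_k}$. By (B3) and Klarreich's theorem, a subsequence of these curves converges projectively to a measure on $\lambda_\xi$. That measure has zero intersection number with $\mu$, so $\mu$ is supported on $\lambda_\xi$. If instead $[\mu]\in R_p$ with $p\in\Pi$, then $i(\mu,C_p)=0$ by Lemma \ref{annulus}.

Together with Lemma \ref{fill}, this shows that $i(\mu,C_p)>0$ whenever $[\mu]\in R_y$ and $y\neq p$. It follows that the fibers $R_y$ are pairwise disjoint. So the compact set $R$ is the graph of a continuous equivariant surjection $\pi\colon\Lambda_G\to Z$. Only the displayed formula remains to be proved.

Its right side lies in $\pi^{-1}(p)$, by Lemma \ref{twist}. Conversely, let $x\in\pi^{-1}(p)$. Pseudo-Anosov fixed points are dense in $\Lambda_G$, so $x=\lim x_k$ with $\pi(x_k)\neq p$. By (B1), we can write $x_k=T_p^{m_k}[\mu_k]$ with $\pi([\mu_k])$ in a fixed compact subset of $Z-\{p\}$. Since $\pi(x_k)\to p$, we have $|m_k|\to\infty$. Along a subsequence, $[\mu_k]\to[\mu]$ with $\pi([\mu])\neq p$. Lemma \ref{twist} now gives $x=[P_{T_p}(\mu)]$.
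\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Clearly (3) implies (1).

Assume (1), and let $H$ be a finite index abelian group of multitwists in a peripheral subgroup. Then $H$ lies in the free abelian group generated by the twists in some multicurve. If $H$ had rank at least two, it would contain two nontrivial elements with different supports. For a filling $[\mu]\in\Lambda_G$, the lamination $P_T(\mu)$ has the same support as $T$, so this would contradict Lemma \ref{obstruction}(2). Thus $H$ is cyclic, and the rest of (2) is Lemma \ref{obstruction}(1).

Now assume (2). We show that the map $\pi$ of Proposition \ref{collapse} is injective, which gives (3). For $p\in\Pi$, the fiber $\pi^{-1}(p)$ is a single point $[\nu_p]$. Computing it from a filling lamination shows that $\nu_p$ has support exactly $C_p$. By Lemma \ref{fill} and Proposition \ref{collapse}(1), any two points of $\Lambda_G$ in different fibers therefore jointly fill.

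For the other fibers we use Masur's criterion, as is done for convex cocompact groups in \cite{FM,KL}. Let $\pi([\mu])=\xi\in\partial\widehat G$. Pick $p\in\Pi$, put $\nu=\nu_p$, and scale $\mu$ so that $i(\mu,\nu)=1$. Let $X_t$ be the Teichm\"uller geodesic underlying $q(e^t\mu,e^{-t}\nu)$, and take $g_k$ as in (B2).

After passing to a subsequence, there are $t_k\in\mathbb R$ with $e^{t_k}g_k\mu\to\mu'\neq0$, and $[g_k\nu]\to[\nu']$. The points $[\mu']$ and $[\nu']$ lie over $\zeta\neq\zeta'$, so they jointly fill. Scale $\nu'$ so that $i(\mu',\nu')=1$. Then $e^{-t_k}g_k\nu\to\nu'$, and so $g_kX_{t_k}$ converges in Teichm\"uller space.

The $g_k$ are distinct, so $|t_k|\to\infty$ by proper discontinuity. The multicurves $g_k\nu$ have fixed weights, so they stay away from $0\in\ML(S)$, and hence $t_k$ is bounded below. Thus $t_k\to+\infty$.

The Teichm\"uller ray along which $\mu$ is contracted therefore returns to a compact subset of moduli space at arbitrarily large times. By Masur's criterion \cite[Theorem 1.1]{masur}, the minimal lamination $\mu$ is uniquely ergodic. So $\pi^{-1}(\xi)$ is a single point.
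\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The surface groups revisited}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To apply Section \ref{pgfsection}, we need the following case of Udall's strengthening of the Leininger--Reid combination theorem. The Veech group may come from a quadratic differential.

\begin{theorem}[{\bf Udall} {\cite[Theorem 1]{udall}}]\label{udall}
Let $V<\Mod(S)$ be a torsion free lattice Veech group with one cusp. Let $V_0$ be a cusp subgroup, and $C$ the corresponding multicurve of cores. Suppose that $h$ centralizes $V_0$ and is pseudo-Anosov on each component of $S-C$. Then for large $n$, the group $\mathcal G=\langle V,h^nVh^{-n}\rangle$ is the amalgam $V*_{V_0}V$, it is parabolically geometrically finite relative to $V_0$, and its elements not conjugate into $V_0$ are pseudo-Anosov.
\end{theorem}

Let us check that Udall's hypotheses hold here. The two factors are parabolically geometrically finite by \cite{tang}. He also requires that $C'$ and $h^nC''$ have distant projections to each component of $S-C$, for all multicurves of cores $C',C''\neq C$. This holds uniformly for large $n$, because all such $C'$ and $C''$ cut $S-C$ in the same isotopy classes of arcs, namely those dual to the saddle connections parallel to $C$.

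Realize $\mathcal G$ as the fundamental group of a closed hyperbolic surface, with $V_0$ generated by a separating geodesic $\beta$. By \cite{tran} (see also \cite{manning}), the Bowditch boundary $Z$ is the quotient of $\partial\mathcal G=\partial\mathbb H^2$ obtained by identifying the two endpoints of each lift of $\beta$. These lifts correspond to the points of $\Pi$.

\begin{proof}[Proof of Theorem \ref{notlc}]
Put $V=G(\omega_g)$, $\mathcal G=\mathcal G(\omega_g,h,n)$ and $\Lambda=\Lambda_{\mathcal G}$. By Theorem \ref{udall}, Proposition \ref{collapse} provides a map $\pi\colon\Lambda\to Z$. Let $H\subset\mathbb H^2$ be the convex hull of the limit set of $V$. Its boundary lines are lifts $\beta_u$ of $\beta$, indexed by the periodic directions $u$. The line $\beta_u$ is the axis of a multitwist $T_u\in V$, and it gives a point $p_u\in\Pi$ with multicurve $C_u$.

Choose a lift $\beta'$ of $\beta$ that does not bound $H$, and let $p'\in\Pi$ be the corresponding point. Write $\beta'=\phi\beta_v$ with $\phi\in\mathcal G$. Then $\mu=\phi\nu_v$ is $\sigma$--invariant, has support $C_{p'}$, and satisfies $\pi([\mu])=p'$. By Lemma \ref{fill}, each component of $\mu$ crosses every $C_u$. In particular, no component is a core.

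Proposition \ref{parallel} now shows that $\mu$ is unbalanced in infinitely many periodic directions. Only one $\beta_u$ separates $\beta'$ from the interior of $H$. So we may choose an unbalanced direction $u$ for which $\beta'$ and $H$ lie on the same side of $\beta_u$. Put $T=T_u$ and
$$x=[P_T(\mu)]=\lim_{k\to\infty}T^k[\mu]\in\pi^{-1}(p_u).$$
By \eqref{balanced}, $x\neq[\nu_u]$. No other point of $\PML(\omega_g)$ is disjoint from $C_u$, so $x$ lies in the open subset $\Omega=\Lambda-\PML(\omega_g)$ of $\Lambda$.

Let $\xi\in\partial\mathbb H^2$ be the attracting fixed point of a pseudo-Anosov element of $V$. The fiber of $\pi$ over $\xi$ contains the attracting lamination of that element, which is uniquely ergodic. So this fiber is a single point of $\PML(\omega_g)$, and the same is true of the fiber over each $T^k\xi$.

Let $I_k$ be the open arc between $T^k\xi$ and $T^{k+1}\xi$ that misses the endpoints of $\beta_u$. The geodesic joining its ends lies in $H$, so it crosses no lift of $\beta$. It also shares no endpoint with a lift of $\beta$. Hence $I_k$ is saturated for the quotient map to $Z$, and its image $O_k$ is open, with frontier in $\{T^k\xi,T^{k+1}\xi\}$. It follows that $W_k=\pi^{-1}(O_k)\cap\Omega$ is both open and closed in $\Omega$.

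By our choice of $u$, we have $p'\in O_j$ for some $j$. Then $T^k[\mu]\in W_{j+k}$ for all large $k$, while $x$ lies in no $W_k$. So the component of $x$ in $\Omega$ misses the tail of a sequence converging to $x$. This component is not open, and therefore $\Lambda$ is not locally connected. A Hausdorff continuous image of the circle is always locally connected.

Finally, suppose that $h^n$ preserves each component of $A$. Then the circles $\PML(\omega_g)$ and $h^n\PML(\omega_g)$ share the point supported on $A$. They are preserved by $V$ and $h^nVh^{-n}$ respectively, and these groups generate $\mathcal G$. So the union of their $\mathcal G$--translates is connected, and it is dense in $\Lambda$.
\end{proof}

For Theorem \ref{exists} we use cyclic covers of the pillowcase that have a single cylinder in every periodic direction. Covers with this property are studied in \cite{AW,AB}.

\begin{proof}[Proof of Theorem \ref{exists}]
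Put $N=g+1$. The pillowcase $Q=(\mathbb R^2/\mathbb Z^2)/\pm1$ has four corners. The group $\PSL_2(\mathbb Z)$ fixes the image $z_0$ of the origin and permutes the other three. Take the $\mathbb Z/N$--cover of $Q$ with monodromy $-3$ around $z_0$ and monodromy $1$ around each other corner. It is totally branched over all four corners, so it has genus $N-1=g$. The flat structure lifts to a holomorphic quadratic differential $q$ on $S_g$. The monodromy is invariant under $\PSL_2(\mathbb Z)$, so every element of this group lifts to an affine map commuting with the deck group.

The horizontal cylinder of $Q$ has circumference $1$ and height $1/2$. Its core has monodromy $\pm2$, which generates $\mathbb Z/N$. So its preimage is a single cylinder, of circumference $N$ and height $1/2$. The core $a$ of this cylinder cuts $S_g$ into two surfaces of genus $(N-1)/2$.

The commutator subgroup of $\PSL_2(\mathbb Z)$ is free on two generators $x,y$ and uniformizes a once-punctured torus. Its cusp subgroup is generated by $\left(\begin{smallmatrix}1&6\\0&1\end{smallmatrix}\right)$, which is conjugate to $[x,y]^{\pm1}$. Lift $x$ and $y$ to obtain an isomorphic copy $\Gamma<\Aff^+(q)$, and let $t\in\Gamma$ be the lift of this matrix.

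The matrix fixes both horizontal saddle connections of $Q$ pointwise. So $t$ acts on the preimage of each of them as a deck transformation, and $t^N$ is the identity on both preimages. On the cylinder, $t^N$ is a shear by $6N$, which moves the top by three circumferences. Hence $t^N=T_a^{\pm3}$.

Let $\Gamma$ act on $\mathbb Z/N$ by $x(j)=j+1$ and $y(j)=-j$. Then $[x,y]$ acts by $j\mapsto j\pm2$, so $t$ acts as an $N$--cycle. The stabilizer $V$ of a point therefore has index $N$ and one cusp, with cusp subgroup $V_0=\langle T_a^3\rangle$. The surface it uniformizes has Euler characteristic $-N$, and so has genus $(N+1)/2$.

Let $h$ preserve both components of $S_g-a$ and be pseudo-Anosov on each. It commutes with $T_a$, so Theorem \ref{udall} applies. For large $n$, the group $\mathcal G=\langle V,h^nVh^{-n}\rangle$ is a closed surface group of genus $N+1=g+2$, and its elements not conjugate into $V_0$ are pseudo-Anosov. It is parabolically geometrically finite relative to $\langle T_a^3\rangle$. There is only one twisting curve, so condition (2) of Theorem \ref{criterion} holds, and $Z$ is equivariantly homeomorphic to $\Lambda_{\mathcal G}$. The composition $\partial\mathcal G\to Z\to\Lambda_{\mathcal G}$ is the required map.
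\end{proof}

\end{document}
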